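# Gaussian common information from a sum and a difference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the two main theorems of Charalambous and van Schuppen (arXiv:1905.12695). They are the formula for Wyner's common information of two Gaussian vectors, and its equality with the lossy common information at small distortion. The proof rests on one observation: if $X$ and $Y$ are conditionally independent given $W$, then $X+Y$ and $X-Y$ have the same conditional variance. A single maximum-entropy bound on $X+Y$ then gives the sharp converse, in every dimension and for every $W$, with no optimization left to do.

## 1. The theorems

Logarithms are natural. Auxiliary variables $W$ take values in arbitrary standard Borel spaces. We write $X-W-Y$ for conditional independence given $W$. Wyner's common information [11] is
$$C(X;Y)=\inf\{I(X,Y;W):\ X-W-Y\}.$$

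Let $X$ and $Y$ be centered, jointly Gaussian vectors of any dimensions. Whitening each and taking a singular value decomposition of the cross-covariance leaves $C$ unchanged and gives Hotelling's canonical form [5]. In this form there are $n\ge0$ independent pairs $(X_i,Y_i)$ of standard normal variables, with correlations
$$1\ge d_1\ge\dots\ge d_n>0.$$
The remaining, *private*, coordinates are independent of these pairs and of one another. We work in this form and put
$$c=\frac12\sum_{i=1}^n\log\frac{1+d_i}{1-d_i}.$$
Thus $c=0$ if $n=0$, and $c=\infty$ if $d_1=1$.

**Theorem 1** ([1, Theorem 1.5]). *We have $C(X;Y)=c$. The infimum is attained by*
$$W_i^*=\frac{\sqrt{d_i}}{1+d_i}\,(X_i+Y_i)+\sqrt{\frac{1-d_i}{1+d_i}}\;V_i,\qquad 1\le i\le n,\tag{1}$$
*where $V\sim\mathcal N(0,I_n)$ is independent of $(X,Y)$. Moreover,*
$$X_i=\sqrt{d_i}\,W_i^*+Z_i,\qquad Y_i=\sqrt{d_i}\,W_i^*+Z_i',\tag{2}$$
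*where the variables $W_i^*\sim\mathcal N(0,1)$, the variables $Z_i,Z_i'\sim\mathcal N(0,1-d_i)$ and the private coordinates are all independent.*

This covers all three cases in [1]. Applying it to the identical ($d_i=1$), correlated ($d_i<1$) and private parts separately gives the additivity stated there.

For the lossy problem, impose the constraints $\mathbb E\|X-\hat X\|^2\le\Delta_1$ and $\mathbb E\|Y-\hat Y\|^2\le\Delta_2$. The rate-distortion functions are the infima, under these constraints,
$$R_{X|W}=\inf I(X;\hat X|W),\qquad R_{Y|W}=\inf I(Y;\hat Y|W),\qquad R_{XY}=\inf I(X,Y;\hat X,\hat Y).$$
Define the *excess rate* of $W$ and the lossy common information by
$$\mathcal E(W)=I(X,Y;W)+R_{X|W}+R_{Y|W}-R_{XY},$$
$$C_{GW}(\Delta_1,\Delta_2)=\inf\{I(X,Y;W):\ \mathcal E(W)=0\}.$$

**Theorem 2** ([1, Theorem 1.7]). *Suppose $X,Y\in\mathbb R^n$ consist of the canonical pairs only, and $d_1<1$. If $0<\Delta_1,\Delta_2\le n(1-d_1)$, then $C_{GW}(\Delta_1,\Delta_2)=c$.*

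The paper [1] quotes from [12] that $C_{GW}$ is the least common rate of the Gray–Wyner network at minimum sum rate. Section 5 proves this operational form of Theorem 2 directly. It also treats the endpoints $\Delta_j=0$.

## 2. Previous proofs and what is new

For scalar sources, the construction (2) goes back to Gray and Wyner [4]. Xu, Liu and Chen [12] proved it optimal. They, and Viswanatha, Akyol and Rose [10], also treated the scalar lossy problem. The vector formula is due to Satpathy and Cuff [6].

The simplest earlier converse I know is the estimation argument of [12] and [6]. It has five steps:

1. Reduce to scalar pairs by the chain rule.
2. Write $I(X_i,Y_i;W)=I(X_i;W)+I(Y_i;W)-I(X_i;Y_i)$.
3. Bound the first two terms using the mean-square errors $a,b$ of estimating $X_i,Y_i$ from $W$.
4. Derive a constraint linking the errors. In [6] it is $d_i^2\le(1-a)(1-b)$, from Cauchy–Schwarz.
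5. Maximize $ab$ under the constraint, by AM–GM or calculus.

Other proofs use more:

- Charalambous and van Schuppen [1] restrict to Gaussian $W$, reduce to minimal dimension, parametrize all minimal realizations, and apply Hua's determinant inequality. Their lossy theorem also uses characterizations of the joint and conditional rate-distortion functions. The restriction to Gaussian auxiliaries is taken up again in [7].
- Sula and Gastpar [8] use factorization of convex envelopes. This also solves the harder problem with the relaxed constraint $I(X;Y|W)\le\varepsilon$.
- Yu [13], in his 2026 work on exact common information, proves the corresponding entropy bound for equal $d_i$ by a Schur complement and an eigenvalue optimization.

**What is new** is the converse in Section 3, which replaces the five steps by the two displays (3) and (4). It shows that the sum alone already has mutual information at least $c$ with $W$. It also explains the formula, since
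$$\frac{1+d_i}{1-d_i}=\frac{\operatorname{Var}(X_i+Y_i)}{\operatorname{Var}(X_i-Y_i)}.$$
I am not aware of an earlier proof along these lines. The same argument tolerates approximate conditional independence, which gives the operational theorem without any Gaussian-optimality result.

The optimizer (1) is the one in [1]. The passage from Theorem 1 to Theorem 2 uses Shannon lower bounds in the manner of Gray [3]. The link between the Gaussian Gray–Wyner network and $I(X;Y|W)$ is also used in [8].

## 3. Proof of Theorem 1

Besides the chain rule and data processing, we need only the textbook maximum-entropy bound [2]. Write $h(U|T)=h(U)-I(U;T)$.

**Lemma.** *Let $U\in\mathbb R^m$ have finite differential entropy, and let $\hat U$ be a function of $T$. If $v_1,\dots,v_m>0$ and $\sum_i\mathbb E(U_i-\hat U_i)^2/v_i\le m$, then*
$$h(U|T)\le\frac12\sum_i\log(2\pi e\,v_i).$$

*Proof.* We may assume $I(U;T)<\infty$, so that $U$ has a conditional density given $T$. Let $\varphi$ be the density of $\mathcal N(0,\operatorname{diag}(v_i))$. Nonnegativity of relative entropy gives
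$$h(U|T)\le-\mathbb E\log\varphi(U-\hat U)\le\frac12\sum_i\log(2\pi v_i)+\frac m2.\qquad\square$$

**Converse.** Let $X-W-Y$, and put $S_i=X_i+Y_i$ for $i\le n$. Given $W$, the variables $X_i$ and $Y_i$ are uncorrelated, so
$$\mathbb E\operatorname{Var}(X_i+Y_i\mid W)=\mathbb E\operatorname{Var}(X_i-Y_i\mid W)\le\operatorname{Var}(X_i-Y_i)=2(1-d_i).\tag{3}$$
The $S_i$ are independent Gaussians with variances $2(1+d_i)$. The lemma, with $\hat S=\mathbb E[S|W]$ and $v_i=2(1-d_i)$, gives
$$I(X,Y;W)\ \ge\ h(S)-h(S|W)\ \ge\ \frac12\sum_i\log\frac{2(1+d_i)}{2(1-d_i)}\ =\ c.\tag{4}$$
If $d_1=1$, take $v_i=2(1-d_i)+t$ and let $t\downarrow0$.

**Attainment.** From (1),
$$\operatorname{Var}W_i^*=\frac{2d_i}{1+d_i}+\frac{1-d_i}{1+d_i}=1,\qquad \mathbb E X_iW_i^*=\mathbb E Y_iW_i^*=\sqrt{d_i}.$$
So the residuals $Z_i,Z_i'$ defined by (2) have variance $1-d_i$ and are uncorrelated with $W_i^*$. Also $\mathbb E Z_iZ_i'=d_i-d_i-d_i+d_i=0$. Everything is jointly Gaussian, and different indices and private coordinates are independent by construction. This proves the asserted independence, and hence $X-W^*-Y$.

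If $d_1<1$, then (1) gives
$$I(X,Y;W^*)=h(W^*)-h(W^*|X,Y)=\frac12\sum_i\log\frac{1+d_i}{1-d_i}=c.$$
If $d_1=1$, then $I(X,Y;W^*)=\infty=c$ by the converse. $\blacksquare$

## 4. Proof of Theorem 2

Put $\delta_j=\Delta_j/n$ and $g_j=\frac n2\log(2\pi e\,\delta_j)$. Let $W$ satisfy $I(X,Y;W)<\infty$, so that the entropies conditioned on $W$ are finite. The lemma, with $v_i=\delta_1$ on the coordinates of $X$ and $v_i=\delta_2$ on those of $Y$, gives
$$R_{X|W}\ge h(X|W)-g_1,\qquad R_{Y|W}\ge h(Y|W)-g_2,\qquad R_{XY}\ge h(X,Y)-g_1-g_2.\tag{5}$$

For $W=W^*$, one construction attains all three bounds. Since $\delta_1,\delta_2\le1-d_i$ for every $i$, we can realize the residuals in (2) as
$$Z=A+N,\qquad Z'=A'+N',\qquad N\sim\mathcal N(0,\delta_1I_n),\quad N'\sim\mathcal N(0,\delta_2I_n),$$
with $W^*,A,A',N,N'$ independent Gaussian vectors. Take $\hat X=X-N$ and $\hat Y=Y-N'$. The distortions are $\Delta_1$ and $\Delta_2$, and $(N,N')$ is independent of $(\hat X,\hat Y,W^*)$. Hence
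$$h(X|\hat X,W^*)=g_1,\qquad h(Y|\hat Y,W^*)=g_2,\qquad h(X,Y|\hat X,\hat Y)=g_1+g_2,$$
which gives equality throughout (5).

In particular $R_{XY}=h(X,Y)-g_1-g_2$. Substituting this and the first two bounds of (5) into the definition of $\mathcal E$ yields
$$\mathcal E(W)\ \ge\ h(X|W)+h(Y|W)-h(X,Y|W)\ =\ I(X;Y|W),\qquad \mathcal E(W^*)=0.\tag{6}$$
If $I(X,Y;W)=\infty$, then $\mathcal E(W)=\infty$. So $\mathcal E(W)=0$ always forces $X-W-Y$, and then $I(X,Y;W)\ge c$ by Theorem 1. The variable $W^*$ has zero excess rate and attains $c$. $\blacksquare$

## 5. The operational form and the endpoints

The coding theorem of Gray and Wyner [4, Theorem 8], which is also the starting point of [1], identifies the achievable rate region $\mathcal R$. It is the closure of the set of triples $(R_0,R_1,R_2)$ such that, for some $W$,
$$R_0\ge I(X,Y;W),\qquad R_1\ge R_{X|W},\qquad R_2\ge R_{Y|W}.\tag{7}$$

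**Corollary.** *Under the hypotheses of Theorem 2,*
$$\min\{R_0:\ (R_0,R_1,R_2)\in\mathcal R,\ \ R_0+R_1+R_2\le R_{XY}\}=c.$$

*Proof.* The triple given by $W^*$ attains $c$. To handle the closure, we show that for every $\varepsilon>0$,
$$I(X;Y|W)\le\varepsilon\quad\Longrightarrow\quad I(X,Y;W)\ge\frac12\sum_i\log\frac{1+d_i}{1-d_i+7\sqrt\varepsilon}.\tag{8}$$

Let $P=P_{XYW}$ and $Q=P_WP_{X|W}P_{Y|W}$. Let $\alpha,\beta$ be the square roots of their densities with respect to $P+Q$. The inequality $-\log u\ge1-u$ gives the standard Hellinger bound
$$\varepsilon\ge D(P\|Q)\ge2-2\int\alpha\beta=\|\alpha-\beta\|_2^2.$$
Under both $P$ and $Q$, the variables $X_i$ and $Y_i$ are standard normal. By Cauchy–Schwarz, $f=X_iY_i$ has second moment at most $3$ under each. Therefore
$$\mathbb E\operatorname{Cov}(X_i,Y_i\mid W)=\mathbb E_Pf-\mathbb E_Qf=\int(\alpha-\beta)(f\alpha+f\beta)\le2\sqrt{3\varepsilon}.$$
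The first expression in (3) exceeds the second by four times this covariance. It is thus at most $2(1-d_i)+8\sqrt{3\varepsilon}\le2(1-d_i+7\sqrt\varepsilon)$. Using the last quantity as $v_i$ in (4) proves (8).

Now take a point of $\mathcal R$ with sum rate at most $R_{XY}$. It is a limit of triples satisfying (7) for some auxiliaries $W_k$. Hence $\limsup_k\mathcal E(W_k)\le0$, and (6) gives $I(X;Y|W_k)\to0$. By (8),
$$R_0\ge\limsup_k I(X,Y;W_k)\ge c.\qquad\blacksquare$$

**Zero distortion.** The region printed in [1] includes $\Delta_1=0$ or $\Delta_2=0$. At these points $R_{XY}=\infty$ and no finite rate triple is achievable, so the statement must be read as a limit. One can take the limit of $C_{GW}$, which is constant by Theorem 2. Alternatively, one can define $\mathcal E(W)$ as its lower limit from positive distortions. The relations $\mathcal E(W)\ge I(X;Y|W)$ and $\mathcal E(W^*)=0$ then persist, because their right sides do not depend on the distortions. Both readings give $c$ on the whole closed square $[0,n(1-d_1)]^2$.

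## 6. Remarks

**Arbitrary coordinates.** Squared error is not invariant under passage to canonical form. However, Section 4 uses that form only to split white noise off the residuals. The same proof therefore gives Theorem 2 and the corollary for any jointly Gaussian $X\in\mathbb R^p$, $Y\in\mathbb R^q$ with nonsingular joint covariance, in their original coordinates, whenever
$$0<\Delta_1\le p\,\lambda_{\min}\big(\operatorname{Cov}(X|W^*)\big),\qquad 0<\Delta_2\le q\,\lambda_{\min}\big(\operatorname{Cov}(Y|W^*)\big).$$
Replace $n$ by $p$ in $\delta_1,g_1$ and by $q$ in $\delta_2,g_2$.

**Non-Gaussian sources.** The converse uses Gaussianity only to evaluate $h(S)$. Let $X,Y$ be centered scalars with unit variances, correlation $\rho\in[0,1)$ and $h(X+Y)$ finite. Let $(X_g,Y_g)$ be the centered Gaussian pair with the same covariance. Then (3) and the lemma give
$$C(X;Y)\ge\frac12\log\frac{1+\rho}{1-\rho}-D(P_{X+Y}\,\|\,P_{X_g+Y_g}).$$
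By data processing, this implies the bound of Sula and Gastpar [9, Theorem 1], which subtracts $D(P_{XY}\|P_{X_gY_g})$ instead.

**A slip in the original statement.** Theorem 1.5(b) of [1] also lists an inclusion of $\sigma$-algebras that would make the correlated part of $W^*$ a function of $(X,Y)$. This contradicts that theorem's own formula, our (1), which contains independent noise when $d_i<1$. It is therefore omitted from Theorem 1.
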